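\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Transfer rate of the Eigler switch in an anharmonic well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which a tunneling current drives an atom out of an
anharmonic well, keeping all overtone transitions. For weak damping and a
deep well we prove that the Arrhenius exponent is replaced by an integral
over an energy dependent inverse temperature, which follows from the
classical orbits and the non-equilibrium noise spectrum. At large bias this
temperature cannot fall below a value fixed by the potential alone, so the
usual power law underestimates the rate exponentially at small currents. The
Morse well is solved explicitly, and for it we also bound the rate from both
sides for any number of levels. At zero temperature a Morse well with five
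levels cannot give the fifth power observed in the Eigler switch.
\end{abstract}
\maketitle

In the atomic switch of Eigler, Lutz and Rudge \cite{eigler} a voltage pulse
moves one Xe atom between a Ni(110) surface and the tip of a scanning
tunneling microscope. Between 18 and 180 mV, at fixed junction resistance,
the transfer rate $\tau^{-1}$ grows with the current as $I^{4.9\pm0.2}$. Gao,
Persson and Lundqvist \cite{gao} and Walkup, Newns and Avouris \cite{walkup}
traced this to vibrational heating. Brandbyge and Hedeg\aa rd \cite{bh}
derived the heating from the influence functional of the biased electrons.
They read an effective temperature off the wave packet of a harmonic
oscillator and inserted it in the Arrhenius factor, which gives a fifth power
for a barrier $U_0\approx5\hbar\omega_0$. The truncated harmonic well is
still the standard analytic description, and the power is commonly read as a
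number of vibrational levels \cite{ueba,olsen}. Multi-quantum excitation by
one electron has been added to it at higher order in the coupling
\cite{salam}. Anharmonic wells have been treated numerically
\cite{koch,thoss} or with classical nuclear motion \cite{preston,mack}.

The work closest to ours concerns periodically driven oscillators. Dykman and
coworkers obtained their distribution over quasienergy from an eikonal
equation \cite{dykman}. Guo {\em et al.} \cite{guo} and Zhang and Dykman
\cite{zhang} found, by WKB arguments and numerically, that transitions
between remote levels can invalidate this equation, and that a singularity of
the classical orbit in complex time then controls the distribution.

In this paper we show that the same mechanism governs current-induced
transfer, already at lowest order in the coupling. We obtain the exact
exponent of the rate in a form that holds whether or not the eikonal equation
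has a solution, and we prove it by matching upper and lower bounds.

The physical picture is simple. In an anharmonic well a fluctuating force can
lift the atom by many levels at once, with a probability that falls only
exponentially with the length of the jump. In equilibrium such jumps do not
change the exponent, because all of them obey detailed balance at the same
temperature. Shot noise, however, extends up to the energy $eV$, and a long
jump costs one power of the current just as a short one does. As the current
is lowered, long jumps take over from stepwise climbing, and the population
cannot fall faster with energy than the overtone matrix elements do.

We use the model of Ref.~\cite{bh} with a general potential,
$H=p^2/2M+U(x)$. The atom has an Ohmic phonon friction $\eta_{ph}$ and is
coupled by $g\,d^\dagger d\,x$ to an orbital of energy $\epsilon_a$. The mean
force is included in $U$. If $\rho_s$ and $\rho_t$ are the weighted densities
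of states of surface and tip, their contributions to the density of states of
the orbital are
$A_{s,t}=\rho_{s,t}/[\epsilon_a^2+\pi^2(\rho_s+\rho_t)^2]$, which we take
constant over the bias window. As in Ref.~\cite{bh} we work to order $g^2$
and assume damping so weak that the levels $E_m$ of $H$ are sharp. Their
populations then obey a Pauli master equation. An electron scattered from
electrode $i$ to electrode $j$, with chemical potentials $\mu_i$ and $\mu_j$,
causes the transition $m\to n$ at the golden rule rate
$(2\pi/\hbar)g^2|x_{nm}|^2A_iA_jB(E_n-E_m-\mu_i+\mu_j)$, where
$B(\epsilon)=\epsilon/(e^{\epsilon/k_BT}-1)$. Adding the four electronic
terms and the phonon term gives
\begin{align}
W_{m\to n}&=\frac{2\eta}{\hbar}\,|x_{nm}|^2\,s(\omega_{nm}),
\qquad \hbar\omega_{nm}=E_n-E_m, \label{W}\\
\hbar s(\omega)&=(1-r)B(\hbar\omega)
+\frac r2\left[B(\hbar\omega-eV)+B(\hbar\omega+eV)\right], \label{s}
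\end{align}
with $\eta=\eta_{ph}+\pi\hbar g^2(A_s+A_t)^2$ and
$r=2\pi\hbar g^2A_sA_t/\eta$. The function $s$ is convex and non-increasing,
and $s(-\omega)=s(\omega)+\omega$. We take $eV\ge0$ and write
\begin{equation}
\gamma=\eta/M,\qquad b=r\,eV/2\hbar\omega_0\propto I,
\end{equation}
where $\omega_0$ is the frequency at the bottom of the well. The transfer
time $\tau$ is the mean time to get from the ground state to any state with
energy at least $U_0$. The levels below $U_0$ are $m=0,\dots,N-1$.

We assume that $U$ is smooth with a nondegenerate minimum $U=0$, and that for
some $U_1>U_0$ the region $U\le U_1$ is a bounded interval containing no
other stationary point. A well behind a barrier is put in this form by
closing it off beyond the barrier, and $U_0$ may be as near the top as we
please. Two further cases are included. One is the symmetric double well with
$U_1$ below the barrier. There $m$ labels tunnel doublets, sums over final
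states run over both members, and the test functions below are constant on
each doublet. The other is the Morse well with $U_0$ equal to its
dissociation energy.

The limit of a deep well is $\hbar\to0$ with $U$, $M$ and
$k_BT/\hbar\omega_0\ge0$ fixed. Let $x(t)=\sum_kx_k(E)e^{ik\omega t}$ be the
classical orbit of energy $E$ and frequency $\omega=\omega(E)$. By
{\em fixed bias} we mean that $r$ and $eV/\hbar\omega_0$ are also fixed, with
$eV>\hbar\max\omega(E)$ if $T=0$. By {\em large bias} we mean that
$eV/\hbar\omega_0\to\infty$, at any rate, with $b>0$ fixed. This includes
$eV>U_0$. In classical expressions $s$ then stands for its limit
$B(\hbar\omega)/\hbar+b\omega_0$. Define
\begin{align}
K(E,\lambda)&=\sum_{k\ne0}|x_k|^2s(k\omega)\,(e^{\lambda k\omega}-1)
\nonumber\\
&=\sum_{k>0}|x_k|^2(1-e^{-\lambda k\omega})
\left[s(k\omega)(e^{\lambda k\omega}-1)-k\omega\right], \label{K}\\
\Lambda(E)&=\sup\{\lambda\ge0:\ K(E,\lambda)\le0\}. \label{Lam}
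\end{align}
The eikonal equation is $K=0$. The series may, however, jump from a negative
value to $+\infty$ without passing through zero, and Eq.~(\ref{Lam}) covers
this case too. Our main result is
\begin{equation}
\lim_{\hbar\to0}\hbar\ln(\gamma\tau)=\int_0^{U_0}\Lambda(E)\,dE,
\label{main}
\end{equation}
so that $k_BT_{\rm eff}(E)=\hbar/\Lambda(E)$ acts as a local temperature. At
fixed bias we prove Eq.~(\ref{main}) for all the wells above. At large bias
we prove it when $U$ is a polynomial or the Morse potential. For the other
wells we prove that the right side bounds the upper limit of the left side.

In the proof we drop the factor $2\eta/\hbar$ from Eq.~(\ref{W}), which does
not affect the limit. The letters $c$ and $C$ denote positive constants
independent of $\hbar$. The top of the Morse well, where $\omega\to0$, is
dealt with separately below. We use the standard semiclassical facts
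\cite{ll} that for fixed $k\neq0$, uniformly below $U_0$,
\begin{equation}
\omega_{m+k,m}\to k\omega(E_m),\qquad |x_{m+k,m}|\to|x_k(E_m)|,\qquad
|x_{m+1,m}|^2\ge cE_m. \label{corr}
\end{equation}
The inequality holds because the well is harmonic near the bottom, while
elsewhere $x_1\ne0$ since $x(t)$ is monotonic between turning points. We also
have $s(\omega)\le C+|\omega|$ and the sum rule
\begin{equation}
\sum_n\omega_{nm}^2|x_{nm}|^2=\langle p^2\rangle_m/M^2\le2E_m/M. \label{sum}
\end{equation}
Hence downward jumps of more than $J$ levels have total rate at most $C/J$,
and
\begin{equation}
\sum_{n<m}W_{m\to n}\le C_0W_{m\to m+1},\qquad W_{m\to m+1}\ge c\hbar.
\label{edge}
\end{equation}
Both bounds on $\tau$ come from exponential test functions, a standard device
in large deviation theory \cite{fw}. For a function $f_n$ of the level let
$(\cL f)_m=\sum_nW_{m\to n}(f_n-f_m)$. Since
$d\langle f\rangle/dt=\langle\cL f\rangle$ until the atom exits,
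\begin{equation}
\tau\,\min_m(\cL f)_m\le\langle f_{\rm exit}\rangle-f_0
\le\tau\,\max_m(\cL f)_m, \label{dynkin}
\end{equation}
where $m$ runs over the levels below the exit energy.

We first bound $\tau$ from above. Let $K_J$ be the first sum in
Eq.~(\ref{K}) without the terms $k>J$. It is strictly convex in $\lambda$,
vanishes at $\lambda=0$ with negative slope, and tends to $+\infty$. It
therefore has one positive zero $\Lambda_J(E)$, continuous for $E>0$. As $J$
grows, $K_J$ increases to $K$, so $\Lambda_J$ decreases to $\Lambda$. The
classical limit of Eq.~(\ref{edge}) gives
$\Lambda_J\omega<P\equiv\ln(2+C_0)$.

Choose a continuous $\varphi(E)$ with $\Lambda_J\omega<\varphi\le P$ that
equals $P$ within $2\delta U_0$ of either end of $[0,U_0]$. Put
$f_n=\exp\sum_{j=1}^n\varphi(E_j)$ for $n<N$, and $f=e^Pf_{N-1}$ on all
higher states. For $\delta\le E_m/U_0\le1-\delta$ we omit the upward jumps
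longer than $J$, whose contribution is positive. Equation (\ref{corr}) and
the bound on long downward jumps then give
\begin{equation}
(\cL f)_m/f_m\ge K_J(E_m,\varphi/\omega)-o(1)\ge c.
\end{equation}
For the remaining levels Eq.~(\ref{edge}) gives
$(\cL f)_m/f_m\ge W_{m\to m+1}(e^P-1-C_0)\ge c\hbar$. Thus
$\tau\le Cf_{N-1}/\hbar$ by Eq.~(\ref{dynkin}), and
$\hbar\ln f_{N-1}\to\int\varphi\,dE/\omega$. Letting $\delta\to0$,
$\varphi\to\Lambda_J\omega$ and finally $J\to\infty$, we obtain for every
well and both kinds of bias
\begin{equation}
\limsup_{\hbar\to0}\hbar\ln(\gamma\tau)\le\int_0^{U_0}\Lambda\,dE.
\label{upper}
\end{equation}

For the opposite bound we need to know where the series (\ref{K}) converges.
Let $t_*(E)$ be the half-width of the largest strip around the real time axis
in which $x(t)$ is analytic, so that
$\limsup|x_k|^{1/k}=e^{-\omega t_*}$. Then
\begin{equation}
\Lambda\le\hbar/k_BT\quad\mbox{(always)},\qquad
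\Lambda\le2t_*\quad\mbox{(large bias)}. \label{ceil}
\end{equation}
The first inequality follows from the second form of $K$, because convexity
of $B$ gives $\hbar s(\omega)\ge B(\hbar\omega)$. The second holds because
$s\ge b\omega_0$ makes $K$ infinite for $\lambda>2t_*$. At fixed bias $K$ is
continuous in $(E,\lambda)$ for $\lambda<\hbar/k_BT$. At large bias and for
entire $U$ it is continuous for $\lambda<2t_*$, since an orbit that is
analytic in a closed strip remains so when $E$ changes slightly. In these
cases $\Lambda>0$, and the inequality $K(E,\lambda)<0$, valid for
$0<\lambda<\Lambda(E)$, persists at nearby energies. So $\Lambda$ is lower
semicontinuous. Being also the infimum of the continuous $\Lambda_J$, it is
continuous.

Now put $\mu(E)=(1-\delta)\Lambda(E)$ and
\begin{equation}
f_n=\exp\sum_{j=1}^n\mu(E_j)\,\omega_{j,j-1}, \label{f}
\end{equation}
with $f$ held constant above $(1-\delta)U_0$. We stop the motion already at
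$(1-2\delta)U_0$, which can only shorten $\tau$. Suppose that, uniformly in
the levels $m$ below this energy,
\begin{equation}
\sum_{n>m+J}W_{m\to n}\,f_n/f_m\le\varepsilon_J+o(1),\qquad
\varepsilon_J\to0\ \mbox{ as }J\to\infty. \label{tail}
\end{equation}
For $E_m\ge\delta U_0$, Eq.~(\ref{corr}) then gives
$(\cL f)_m/f_m\le K(E_m,\mu)+o(1)<0$. For $E_m<\delta U_0$ we have
$(\cL f)_m\le Cf_m$. By Eq.~(\ref{dynkin}) the lower limit of
$\hbar\ln(\gamma\tau)$ is at least the integral of $\mu$ from $\delta U_0$ to
$(1-2\delta)U_0$, and $\delta\to0$ yields Eq.~(\ref{main}). Only
Eq.~(\ref{tail}) remains to be shown.

At fixed bias the noise spectrum cuts off the long jumps. With
$\bar\mu=\sup\mu$ we have $f_n/f_m\le e^{\bar\mu\omega_{nm}}$. The product
$s(\omega)e^{\bar\mu\omega}$ is bounded for $\omega>0$, by Eq.~(\ref{ceil})
if $T>0$, and because $s$ vanishes above $eV/\hbar$ if $T=0$. The sum rule
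(\ref{sum}) then gives Eq.~(\ref{tail}) with $\varepsilon_J=C/J^2$.

At large bias $s$ is merely bounded for $\omega>0$, and the decay must come
from the matrix elements. Landau's estimate \cite{ll} suggests the required
decay, and Bachas proved an exponential bound for the quartic oscillator
\cite{bachas}. We need the sharp exponent, uniformly in the levels, and
derive it from the equation of motion. Let $U$ be a polynomial of degree
$D\ge4$ (for $D=2$ there are no long jumps). Regard $f$ as an operator
diagonal in the levels, and for $0\le\theta\le1$ define
\begin{equation}
Y=f^{\theta/2}xf^{-\theta/2}-x,\qquad Q=1+H/U_0,\qquad
y(\theta)=\|QYQ\|.
\end{equation}
The element $Y_{nm}$ vanishes unless one of the two levels lies below
$(1-\delta)U_0$. Hence $y$ is finite and continuous in $\theta$, and
$y(0)=0$. The inequality $H^2\ge U^2-\hbar^2U''/2M$ gives
$\|x^jQ^{-1}\|\le C$ for $j\le D$. Moreover ${\rm Tr}\,Q^{-1}\le C/\hbar$,
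since this trace is bounded by its classical phase space integral
\cite{golden}, which converges for $D>2$.

Split $QYQ$ into a near part, $|n-m|\le J$, and a far part. The norm of the
near part is at most the sum of the largest moduli on its diagonals. By
Eq.~(\ref{corr}) this is at most
\begin{equation}
4\sum_{0<|k|\le J}\sup_E|x_k(E)|\,e^{\mu|k|\omega/2}+o(1)\le C_1,
\end{equation}
with $C_1$ {\em independent of} $J$. Indeed $\mu$ is bounded and continuous,
$\mu/2<t_*$, and $t_*\to\infty$ as $E\to0$. By compactness the orbits are
uniformly bounded for $|{\rm Im}\,t|\le\mu(E)/2+c$, so the terms decay
geometrically.

For the far part we conjugate the equation of motion
$M\omega_{nm}^2x_{nm}=[U'(x)]_{nm}$ by $f^{\theta/2}$ and find
\begin{equation}
M\omega_{nm}^2|Y_{nm}|=\left|[U'(x+Y)-U'(x)]_{nm}\right|\le C(1+y)^{D-1}.
\label{eom}
\end{equation}
Here every term of the difference contains a factor $Y=Q^{-1}(QYQ)Q^{-1}$,
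and the operators $Q^{-1}$ absorb the adjacent powers of $x$. By the Schur
test, the norm of the far part is at most $C(1+y)^{D-1}$ times the largest
row sum of $Q_nQ_m/\omega_{nm}^2$ over the far pairs with one level below
$(1-\delta)U_0$. Pairs with both levels below $U_0$ contribute $C/J$ to this
sum. If one level $n$ is above $U_0$, then $\hbar|\omega_{nm}|\ge cQ_n$, and
such pairs contribute $C\hbar^2({\rm Tr}\,Q^{-1}+N)\le C\hbar$. Altogether
\begin{equation}
y\le C_1+C\,(J^{-1}+\hbar)\,(1+y)^{D-1}.
\end{equation}
For a large fixed $J$ and small $\hbar$ this excludes the value $y=C_1+1$.
Since $y$ starts from zero and is continuous, $y(1)<C_1+1$. At $\theta=1$,
Eq.~(\ref{eom}) now gives
$|x_{nm}|\sqrt{f_n/f_m}\le|x_{nm}|+C/\omega_{nm}^2$. We square this and sum
over $n>m+J$, for any $J$, using Eq.~(\ref{sum}) and the row sums just
estimated. The result is Eq.~(\ref{tail}) with $\varepsilon_J=C/J$.

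For the Morse well, $U=U_0(1-e^{-ax})^2$, the long jumps can be summed
exactly, continuum included. With $\Omega=\sqrt{1-E/U_0}$ the orbit is
$e^{ax}=(1-\sqrt{1-\Omega^2}\cos\omega t)/\Omega^2$, so that
\begin{equation}
\omega=\Omega\omega_0,\qquad |x_k|^2=\frac{q^{|k|}}{a^2k^2},\qquad
q=e^{-2\omega t_*}=\frac{1-\Omega}{1+\Omega}. \label{orbit}
\end{equation}
We take $2U_0/\hbar\omega_0$ to be an integer, which is then the number $N$
of bound states. Measure momenta in units of $\hbar a$, and energies $e_l$
from the threshold in units of $U_0/N^2$. The bound states have
$e_n=-\kappa_n^2$ with $\kappa_n=N-n-\frac12$, and their matrix elements are
\cite{gallas}
\begin{equation}
|p_{nm}|^2=\kappa_n\kappa_m\,G_n/G_m\quad(n>m),\qquad
G_n=n!\,(2N-1-n)!\,. \label{pnm}
\end{equation}
The Hellmann-Feynman theorem and $\langle U'\rangle=0$ give
$\langle e^{-ax}\rangle_m=\langle e^{-2ax}\rangle_m=\kappa_m/N$. The sum
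rules for $\langle p^2\rangle$ and $\langle U''\rangle$ therefore read
\begin{equation}
\sum_l|p_{lm}|^2=\kappa_m(m+\tfrac12),\qquad
\sum_l(e_l-e_m)|p_{lm}|^2=N\kappa_m. \label{morsesum}
\end{equation}
The bound state terms telescope. With $F_l=l!\,(2N-l)!$, $L_l=l/G_l$ and
$R_l=\kappa_l(\kappa_l+1)-N-\frac12$, substitution shows that
\begin{align}
2\kappa_lG_l&=F_l-F_{l+1}, &
2\kappa_l^3G_l&=R_lF_l-R_{l+1}F_{l+1},\nonumber\\
2\kappa_l/G_l&=L_{l+1}-L_l, &
2\kappa_l^3/G_l&=(R_{l+1}+2N)L_{l+1}-(R_l+2N)L_l.
\end{align}
Subtracting the terms $l<n$ from Eq.~(\ref{morsesum}) leaves, for
$m<n\le N$,
\begin{equation}
\sum_{l\ge n}|p_{lm}|^2=\frac{\kappa_mF_n}{2G_m},\qquad
\sum_{l\ge n}e_l|p_{lm}|^2=-R_n\frac{\kappa_mF_n}{2G_m}. \label{tails}
\end{equation}
These sums include the continuum, and for $n=N$ they contain nothing else.

For $E_m<(1-2\delta)U_0$ the first sum gives
$\sum_{l\ge n}W_{m\to l}\le CG_n/G_m$. The ratio $G_j/G_{j-1}=j/(2N-j)$ and
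the frequency $\omega_{j,j-1}$ equal $q$ and $\omega$ at $\Omega=1-j/N$,
which is an energy just below $E_j$. Since $t_*$ decreases with energy,
Eqs.~(\ref{ceil}) and (\ref{f}) give
$G_jf_j/G_{j-1}f_{j-1}\le q^\delta\le e^{-c}$ up to the level where $f$
becomes constant. Equation (\ref{tail}) follows with
$\varepsilon_J=Ce^{-cJ}$.

For $n=N$, Eq.~(\ref{tails}) says that the continuum carries the weight
$Z_m=\kappa_mN!^2/2G_m$, at the mean energy transfer
$\Delta_m=\kappa_m^2+N+\frac34$. The function $s(\omega)/\omega^2$ is convex
and non-increasing for $\omega>0$. Jensen's inequality therefore bounds the
rate $\Gamma_m$ of direct escape from level $m$. With all factors restored,
\begin{equation}
\Gamma_m\ge\frac{8\gamma NZ_m}{\omega_0\Delta_m^2}\;
s\!\left(\frac{\omega_0\Delta_m}{2N}\right). \label{direct}
\end{equation}
We can now treat the top of the Morse well. Equation (\ref{pnm}) gives
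$a^2|x_{nm}|^2\le(n-m)^{-2}$ for all bound pairs, and
$a^2|x_{m+1,m}|^2\ge\frac14$ for $N/2\le m\le N-2$. Together with
Eq.~(\ref{sum}), this bounds the downward rates and establishes
Eq.~(\ref{edge}) up to $m=N-2$. For the last level $Z_m=N/4$ and
$\Delta_m=N+1$, so $\Gamma_m$ is at least $c/N$ times the downward rate. It
suffices to multiply the exit value of $f$ by $N^2$ in the proof of
Eq.~(\ref{upper}), and to note that $\int dE/\omega$ is finite. This
completes the proof of Eq.~(\ref{main}).

The known laws are special cases. For $V=0$ and $T>0$ every bracket in
Eq.~(\ref{K}) vanishes at $\lambda=\hbar/k_BT$, which is thermal activation.
In a harmonic well only $k=1$ contributes, and
$\Lambda\omega_0=\ln[1+\omega_0/s(\omega_0)]$ is constant. This is the
effective temperature of Refs.~\cite{gao,bh}. At $T=0$ and large bias it
gives the exponent $(U_0/\hbar\omega_0)\ln(1+1/b)$, whose divergence as
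$b\to0$ is the power law.

In an anharmonic well at large bias, Eqs.~(\ref{upper}) and (\ref{ceil}) give
instead
\begin{equation}
k_BT_{\rm eff}(E)\ge\frac{\hbar}{2t_*(E)},\qquad
\limsup_{\hbar\to0}\hbar\ln(\gamma\tau)\le2\int_0^{U_0}t_*\,dE,
\label{floor}
\end{equation}
however small $b$ is. At $T=0$, $\Lambda$ increases to $2t_*$ as $b\to0$,
since for $\lambda<2t_*$ the upward terms of $K$ vanish in this limit.

The bound is finite whenever $U$ is analytic and a barrier leads to a second
well at least as deep. To see this, start the orbit at the turning point
facing the barrier. In imaginary time it reaches the far turning point after
$t_b=\int dx\sqrt{M/2(U-E)}$, so $x(t)$ is even about both $0$ and $it_b$. If
$t_*$ exceeded $t_b$, $x(t)$ would be doubly periodic and entire, hence
constant. Thus $t_*\le t_b$, and the bound is at most the tunneling action
$2\int\sqrt{2MU}\,dx$ of the barrier. In the symmetric quartic double well
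the orbit is a Jacobi dn function and $t_*=t_b/2$. With $U_0$ approaching the
barrier top, the exponent then saturates at $16U_0/3\hbar\omega_0$. The
harmonic exponent exceeds this value once $b$ falls below about $0.005$.

For the Morse well at $T=0$ and large bias, Eqs.~(\ref{main}) and
(\ref{orbit}) give
\begin{equation}
\ln(\gamma\tau)=N\Phi(b)+o(N),\qquad \Phi(b)=\int_0^1\phi\,d\Omega.
\end{equation}
Here $\phi=\Lambda\omega$ is the root in $0<\phi\le\ln(1/q)$ of
\begin{equation}
b\left[\Li(qe^{\phi})+\Li(qe^{-\phi})-2\Li(q)\right]
=\Omega\ln\frac{1-qe^{-\phi}}{1-q}, \label{dilog}
\end{equation}
with $\Li(u)=\sum_{k>0}u^k/k^2$, and $\phi=\ln(1/q)$ if there is no root.
Comparing the two sides at $\phi=\ln(1/q)$ shows that the root is missing
when
\begin{equation}
b<b_c(q)=\frac{\ln(1+q)}{2(1+q)}
\left[\frac1{1-q}\int_q^1\frac{\ln(1+v)}{v}\,dv\right]^{-1}.
\end{equation}
Both factors increase with $q$, and $b_c$ rises from $0$ at the bottom of the
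well to $1/4$ at the top. There is thus a critical current, $b=1/4$. Below it
the upper part of the well has a temperature that does not depend on the
current at all.

For small $b$ the root exists only for $q=O(b)$. Put $q=bz$ and $u=qe^\phi$.
Equation (\ref{dilog}) becomes $\Li(u)=z$ as $b\to0$. Its left side is at
most $-b(1-e^{-\phi})\ln(1-u)$ and its right side at least
$\Omega q(1-e^{-\phi})$. Hence $u\ge1-e^{-\Omega z}$, which allows the limit
to be taken under the integral:
\begin{equation}
\Phi(b)=\ln4-2b\int_0^1\ln\frac1u\;d\Li(u)+o(b)=\ln4-2\zeta(3)\,b+o(b).
\end{equation}
To exponential accuracy the rate never falls below $4^{-N}\gamma$. The
harmonic law violates this for all $b<1/15$. The power of $I$ measured over a
decade of small currents is, to leading order in $N$, only a fraction $O(b)$
of the number of levels.

The wells proposed for the Eigler switch are shallow, so it is useful to have
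a statement that involves no limit. For $N\ge2$ we have
$Z_m/Z_0=(\kappa_m/\kappa_0)\binom{2N-1}{m}\ge1$ and
$\Delta_m\le\Delta_0=N^2+1$. The bound (\ref{direct}) for $m=0$ therefore
holds for every level, and hence for $\tau^{-1}$. In the other direction,
$\omega s(\omega)\le\omega s(0)$ for both signs of $\omega$, and
$\sum_n\omega_{nm}|x_{nm}|^2=\hbar/2M$. Thus $\cL E\le\gamma\hbar s(0)$, and
Eq.~(\ref{dynkin}) gives $\tau\ge(U_0-E_0)/\gamma\hbar s(0)$. For the Morse
well, at any voltage and temperature,
\begin{equation}
\frac{4N^2(2N-1)}{(N^2+1)^2}\binom{2N}{N}^{-1}\frac{s(\bar\omega)}{\omega_0}
\le\frac1{\gamma\tau}\le\frac{8N}{(2N-1)^2}\,\frac{s(0)}{\omega_0},
\qquad\hbar\bar\omega=U_0\left(1+\frac1{N^2}\right). \label{finite}
\end{equation}
At $T=0$ and $eV>\hbar\bar\omega$, $s(0)=b\omega_0$ and
$s(\bar\omega)=b\omega_0(1-\hbar\bar\omega/eV)$. At a given voltage the rate
then lies between two fixed multiples of the current.

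For $N=5$ the two coefficients in Eq.~(\ref{finite}) are
$5.28\times10^{-3}$ and $0.494$. With $\hbar\omega_0=3$ meV, the value used
in Ref.~\cite{bh}, $\hbar\bar\omega=7.8$ meV. At $T=0$ and fixed $U$, the
rate can therefore grow between 18 and 180 mV by at most a factor
$94\times180/10.2<1700$. This is a power below $3.3$, whatever the values of
$\gamma$ and $r$. For $N=7$ the power is still below $4.5$. A measured power
of $4.9\pm0.2$ cannot be taken as a count of bound states without knowing the
overtones of the well.

Our results are statements about the rates (\ref{W}), so the limit of weak
coupling is taken before that of a deep well. Higher orders in $g$ and the
dependence of the tunneling amplitudes on $x$ are not included. Equation
(\ref{main}) gives the exponent but not the prefactor, and for an asymmetric
double well at large bias we have proved only the inequality (\ref{upper}).
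The bias dependence of $U$, which sets the direction of transfer \cite{bh},
can be inserted in Eq.~(\ref{main}). It was left out of the five-level
example, as was the temperature of 4 K, and we have not attempted a fit to
the data.

To summarize, the exponent of current-induced transfer out of an anharmonic
well is given by Eq.~(\ref{main}). It reduces to the Arrhenius law in
equilibrium and for a harmonic well. At large bias and small current it
saturates at a value set by the classical motion in complex time.

\end{document}
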